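\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EN}{\mathcal{E}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Krein strings of entrance type]{The inverse spectral problem for Krein~strings~of~entrance~type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We determine all spectral measures of Krein strings whose left endpoint is of entrance type, with no restriction at the right endpoint.
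 A measure occurs if and only if its $L^2$ space contains a nonzero entire function of genus zero, and we turn this into an explicit series test.
 This settles a problem left open by Kotani and contains Eckhardt's theorem on strings with trace class resolvents.
 The proof rests on a comparison inequality for Stieltjes strings, which also yields two-sided bounds for the mass distribution and a criterion for convergence of strings.
\end{abstract}

\maketitle

\section{Introduction}

 Let $\EN$ be the class of all pairs $(l,\omega)\not=(\infty,0)$, where $l\in(-\infty,\infty]$ and $\omega$ is a Borel measure on $(-\infty,l)$ such that
 \begin{align}\label{eqnM}
  M(x) = \int_{-\infty}^x (x-y)\, d\omega(y)
 \end{align}
 is finite for every $x<l$. These pairs are known as strings of entrance type, and we simply call them strings. The differential equation
 \begin{align}\label{eqnString}
  -u'' = z\, u\, \omega
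 \end{align}
 has a solution which tends to one at $-\infty$, and the expansion with respect to this solution defines a scalar spectral measure $\rho$ on $[0,\infty)$ (see Section~\ref{secDir}).
 Our purpose is to decide which measures $\rho$ arise in this way.

 Several parts of this problem are well understood. By Krein's theorem \cite{dymmck}, \cite{kackrein}, the strings without mass near $-\infty$ correspond to the measures which integrate $(1+\lambda)^{-1}$.
 Kotani \cite{ko75}, \cite{ko76} proved that every string in $\EN$ is determined by its spectral measure up to a translation, and that all measures of polynomial growth occur. The corresponding strings are studied further in \cite{kawa}, \cite{ko07}, \cite{ko13}, and a theory of canonical systems with spectral measures of polynomial growth is due to Langer and Woracek \cite{lawo}.
 The convergence theorem in \cite[Section~4]{ko13}, applied with a rapidly decaying scale function, even gives existence whenever $\E^{-t\lambda}$ is integrable for all $t>0$.
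 In another direction, Eckhardt \cite[Theorem~4.1]{eck} treated strings with trace class resolvents. He showed that every discrete measure on $(0,\infty)$ with
 \begin{align}\label{eqnTC}
  \sum_{\lambda\in\supp(\rho)} \frac{1}{\lambda} < \infty
 \end{align}
 occurs, however fast it grows; see \cite{coupling} for summable spectra of both signs.
 Neither of the last two sufficient conditions implies the other. Kotani notes in \cite[Section~2]{ko13} that no characterization of the spectral measures of $\EN$ is known, and in \cite[Section~3]{ko13} that this obstructs a general continuity theorem for the inverse problem. We are not aware of a later solution.

 In Section~\ref{secISP} we give such a characterization. For a measure $\rho$ on $[0,\infty)$ and $j\in\N_0$, let $I_j=[2^j,2^{j+1})$ and consider the Christoffel numbers
 \begin{align*}
  \Lambda_j(n) = \min\biggl\{ \int_{I_j} p(\lambda)^2 d\rho(\lambda) \,\bigg|\, p\in\R[z],~\deg p\leq n,~p(0)=1 \biggr\}, \quad n\in\N_0.
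 \end{align*}
 If $s_k$ are the moments of $\rho$ on $I_j$, then $\Lambda_j(n)$ is $\det(s_{i+k})_{i,k=0}^n/\det(s_{i+k})_{i,k=1}^n$, to be read as zero when the denominator vanishes. These numbers decrease to zero as $n\rightarrow\infty$, so we may put
 \begin{align*}
  N_j(\eps) = \min\bigl\{ n\in\N_0 \,\big|\, \Lambda_j(n)\leq \E^{\eps 2^j} \bigr\}, \quad \eps>0.
 \end{align*}
 We denote by $\SP$ the class of all $\rho$ for which
 \begin{align}\label{eqnS}
  \sum_{j=0}^\infty \frac{N_j(\eps)}{2^j} < \infty \quad\text{for every }\eps>0.
 \end{align}
 Our main result, Theorem~\ref{thmISP}, says that $\SP$ is exactly the set of spectral measures of $\EN$. It also says that $\rho\in\SP$ if and only if $L^2(\rho)$ contains a nonzero entire function of genus zero.
 The earlier results are the two simplest cases of~\eqref{eqnS}. For measures of subexponential growth, $N_j(\eps)$ vanishes for large $j$. Under~\eqref{eqnTC}, one bounds $N_j(\eps)$ by the number of eigenvalues in $I_j$.
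 In the setting of \cite{eck}, the theorem removes the growth restriction at the right endpoint altogether (Corollary~\ref{corFinite}), so that continuous spectrum is allowed.

 We also estimate $M$ from both sides in terms of $\rho$, with universal constants (Corollary~\ref{corEst}), and characterize convergence of strings in terms of their spectral measures (Corollary~\ref{corCont}). The latter was known under growth assumptions \cite{kas}, \cite{ko07}, \cite{ko13}.
 In Section~\ref{secEx} we evaluate~\eqref{eqnS} for several classes of measures. For instance, there are absolutely continuous spectral measures of arbitrarily fast growth, and the masses $\rho(I_j)$ alone do not decide whether $\rho$ belongs to $\SP$.

 Like the solution in \cite{eck}, ours is obtained as a limit of Stieltjes strings. The topology on $\EN$ and the normalization of the approximating strings are taken from \cite{ko13}, and uniqueness is quoted from Kotani's work.
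 The difficulty is that a part of the integral~\eqref{eqnM} might escape to $-\infty$, which would change the spectral measure of the limit (compare \cite[Proposition~3.3]{eck}).
 The new ingredient, proved in Section~\ref{secComp}, is an inequality which compares the solutions of~\eqref{eqnString} with an arbitrary canonical product with positive zeros. In Section~\ref{secCont} we use it to exclude such a loss.

 All measures are nonnegative and finite on compact sets. We write $\PP$ for the class of all (empty, finite or infinite) products
 \begin{align*}
  F(z) = \prod_k \biggl(1-\frac{z}{\nu_k}\biggr), \qquad \nu_k>0, \quad \tau(F) = \sum_k \frac{1}{\nu_k}<\infty,
 \end{align*}
 where the $\nu_k$ need not be distinct. Such functions satisfy
 \begin{align}\label{eqnP}
  1+t\tau(F) \leq F(-t) \leq \E^{t\tau(F)}, \qquad |F(z)-1|\leq F(-|z|)-1
 \end{align}
 for $t\geq0$ and $z\in\C$, as well as $\log F(-t)=o(t)$ as $t\rightarrow\infty$.

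\section{Spectral theory for a string of entrance type}\label{secDir}

 We first collect the known facts which will be used; see \cite{ko75}, \cite[Sections~2 and~3]{ko13} and, for the spectral transformation, \cite[Section~10]{measureSL}.
 Fix a string $(l,\omega)$ and set $M(x)=\infty$ for $x\geq l$. Then $M$ is nondecreasing and convex on $\R$, with limits zero at $-\infty$ and infinity at $+\infty$, and $M''=\omega$ on $(-\infty,l)$.

 For every $z\in\C$, the integral equation
 \begin{align}\label{eqnInt}
  \varphi(z,x) = 1 - z\int_{-\infty}^x (x-y)\varphi(z,y)\,d\omega(y), \quad x<l,
 \end{align}
 has exactly one continuous solution which is bounded near $-\infty$. It satisfies
 \begin{align}\label{eqnPhiP}
  \varphi(\,\cdot\,,x)\in\PP \quad\text{and}\quad \tau(\varphi(\,\cdot\,,x)) = M(x), \quad x<l.
 \end{align}
 There is a nonnegative self-adjoint realization $S$ of~\eqref{eqnString} in $L^2(\omega)$ whose resolvent at $z<0$ has the kernel
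 \begin{align}\label{eqnG}
  G(z,x,y) = \varphi(z,x)\varphi(z,y)\int_{\max(x,y)}^l \frac{dr}{\varphi(z,r)^2}.
 \end{align}
 When a boundary condition at $l$ is needed, this amounts to the Dirichlet condition if $l<\infty$ and to the Neumann condition if $l=\infty$.
 The spectral measure of the string is the unique measure $\rho$ on $[0,\infty)$ for which the map
 \begin{align*}
  \mathcal{F}f(\lambda) = \int f(x)\varphi(\lambda,x)\,d\omega(x),
 \end{align*}
 defined for $f\in L^2(\omega)$ vanishing near $l$, extends to a unitary operator from $L^2(\omega)$ onto $L^2(\rho)$ which takes $S$ to multiplication by $\lambda$. One has
 \begin{align}\label{eqnFG}
  \mathcal{F}G(z,x,\cdot\,)(\lambda) = \frac{\varphi(\lambda,x)}{\lambda-z}, \quad z<0,~x<l.
 \end{align}
 Translating the string does not change $\rho$, and $\rho=0$ precisely when $\omega=0$.

 We call $(l,\omega)$ a Stieltjes string if $\omega$ has finite support. In this case $\rho$ has finite support and $\varphi(\,\cdot\,,x)$ is a polynomial. Two results on the inverse problem are needed. The first one goes back to Stieltjes (see \cite{dymmck}, \cite{kackrein}), and the second one is due to Kotani (\cite{ko75}, \cite{ko76}; it is stated in this form in \cite[Section~2]{ko13}).

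 \begin{theorem}\label{thmKnown}
  The following assertions hold:
  \begin{enumerate}
   \item Every measure on $[0,\infty)$ with finite support is the spectral measure of a Stieltjes string.
   \item Two strings in $\EN$ with the same spectral measure are translates of each other.
  \end{enumerate}
 \end{theorem}

 The next lemma records some standard consequences of~\eqref{eqnFG}.

 \begin{lemma}\label{lemG}
  For every $x<l$ there is a $\kappa(x)\geq0$ such that
  \begin{align}\label{eqnGrep}
   G(z,x,x) = \kappa(x) + \int \frac{\varphi(\lambda,x)^2}{\lambda-z}\, d\rho(\lambda), \quad z<0.
  \end{align}
  The space $L^2(\rho)$ contains a function from $\PP$, and $l$ is finite if and only if
  \begin{align}\label{eqnZero}
   \int_{[0,1]} \frac{d\rho(\lambda)}{\lambda} < \infty.
  \end{align}
 \end{lemma}

 \begin{proof}
  For $w<z<0$, the Lagrange identity and~\eqref{eqnFG} give
  \begin{align*}
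   G(z,x,x)-G(w,x,x) & = (z-w)\int G(z,x,y)G(w,x,y)\,d\omega(y) \\
     & = \int \varphi(\lambda,x)^2\biggl(\frac{1}{\lambda-z}-\frac{1}{\lambda-w}\biggr)d\rho(\lambda).
  \end{align*}
  Hence the positive numbers $G(w,x,x)$ decrease to some $\kappa(x)$ as $w\rightarrow-\infty$, and~\eqref{eqnGrep} follows by monotone convergence.
  If $\omega\not=0$, choose $x<l$ with $M(x)>0$. Then $\varphi(\,\cdot\,,x)$ has a zero, and removing the corresponding linear factor leaves a function in $\PP\cap L^2(\rho)$ by~\eqref{eqnGrep}. For $\omega=0$ any function in $\PP$ will do.
  Lastly, $G(z,x,x)\rightarrow l-x$ as $z\uparrow0$ by~\eqref{eqnG}. Since $\varphi(0,x)=1$, the right-hand side of~\eqref{eqnGrep} has a finite limit exactly when~\eqref{eqnZero} holds.
 \end{proof}

\section{A comparison inequality}\label{secComp}

 We need an upper bound for $\varphi(\,\cdot\,,x)$ on the negative half-line in terms of a function $F\in\PP$ of which only an integral against $\rho$ is known. For a Stieltjes string, orthogonality only provides information about polynomials $F$ whose degree does not exceed that of $\varphi(\,\cdot\,,x)$. The following two lemmas exploit the location of the zeros of $F$ in order to reduce its degree.

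 \begin{lemma}\label{lemLevel}
  Let $T$ be a real polynomial of degree $n\geq1$ with zeros $\zeta_1,\ldots,\zeta_n$ and let $F\in\PP$ be a polynomial of degree greater than $n$. Suppose that there are points
  \begin{align*}
   0\leq\xi_1<\zeta_1<\xi_2<\zeta_2<\cdots<\xi_n<\zeta_n
  \end{align*}
  with $|F(\xi_k)|<|T(\xi_k)|$ for all $k$. If $0<s<t$ and $F(-t)<|T(-t)|$, then $F(-s)\leq|T(-s)|$.
 \end{lemma}

 \begin{proof}
  The real rational function $f=F/T$ has a pole at infinity and all its zeros are positive. Its finite poles are simple and lie among the $\zeta_k$. We assume $|f(-s)|>1$ and derive a contradiction.

  The component of $\{z\in\C \,|\, |f(z)|<1\}$ which contains $-t$ is bounded, with $|f|=1$ on its boundary. By the minimum principle it contains a zero $\nu>0$ of $f$. Join $-t$ to $\nu$ by a path in this component. As $|f|$ is symmetric with respect to the real axis, we may fold this path into the closed upper half-plane. The folded path avoids $-s$, and the argument of $z+s$ changes from $\pi$ to $0$ along it. Together with its mirror image, it therefore forms a closed curve which winds once around $-s$ and on which $|f|<1$.

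  It follows that the component $\Omega$ of $\{z\in\C \,|\, 1<|f(z)|\leq\infty\}$ which contains $-s$ is bounded. Since $|f|=1$ on $\partial\Omega$, the map $f$ from $\Omega$ to $\{w \,|\, 1<|w|\leq\infty\}$ is proper. Thus it takes each of these values exactly $d$ times, counted with multiplicity, where $d$ is the number of poles of $f$ in $\Omega$.

  For each pole $\zeta_k\in\Omega$, let $J_k$ be the component of $\Omega\cap\R$ which contains it. None of the points $\xi_i$ lies in $\Omega$. Hence these $d$ bounded intervals are disjoint, lie in $(0,\infty)$ and contain one pole each. Now $f$ tends to $+\infty$ on one side of $\zeta_k$ and to $-\infty$ on the other, while $|f|=1$ at the endpoints of $J_k$. So the real value $f(-s)$ is attained in every $J_k$. It is also attained at $-s$, which gives at least $d+1$ points of $\Omega$, a contradiction.
 \end{proof}

 \begin{lemma}\label{lemCheb}
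  Let $F\in\PP$, let $P$ be a real polynomial of degree $n\geq1$ and let $X\subset[0,\infty)$ be finite. If $0<s<t$ and $F(-t)<|P(-t)|$, then there is a real polynomial $T$ of degree at most $n$ such that
  \begin{align*}
   |T(-s)|\geq F(-s), \qquad |T|\leq\max(|F|,|P|) \text{ on } X, \qquad \lim_{z\rightarrow\infty}\biggl|\frac{T(z)}{P(z)}\biggr|\leq1.
  \end{align*}
 \end{lemma}

 \begin{proof}
  After enlarging $X$, we may assume that it has at least $n+1$ points. Choose polynomials $F_r\in\PP$, $r\in\N$, of degree greater than $n$ which converge pointwise to $F$. (Take partial products if $F$ has infinitely many zeros, and $F(z)(1-z/r)^{n+1}$ otherwise.) Let $r$ be so large that $r>\max X$ and $F_r(-t)<|P(-t)|$, and define a positive weight on $X\cup\{r\}$ by
  \begin{align*}
   w_r = \max(|F_r|,|P|)+\frac{1}{r} \text{ on } X, \qquad w_r(r) = |P(r)|+\frac{1}{r}.
  \end{align*}
  Among all real monic polynomials $p$ of degree $n$, take one which minimizes the maximum of $|p|/w_r$ on $X\cup\{r\}$. By Chebyshev's alternation theorem \cite[Chapter~3]{cheney}, $p/w_r$ attains its maximal modulus with alternating signs at $n+1$ points $\xi_1<\cdots<\xi_{n+1}$ of this set. A suitable multiple $T_r$ of $p$ thus satisfies
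  \begin{align*}
   |T_r|\leq w_r \text{ on } X\cup\{r\}, \qquad T_r(\xi_k) = (-1)^{k-1}w_r(\xi_k), \quad k=1,\ldots,n+1.
  \end{align*}
  The Lagrange basis polynomial $L_k$ of the node $\xi_k$ has the sign $(-1)^{k-1}$ at $-t$, so
  \begin{align*}
   F_r(-t) < |P(-t)| \leq \sum_{k=1}^{n+1} w_r(\xi_k)|L_k(-t)| = T_r(-t).
  \end{align*}
  Moreover, $T_r$ has a zero in each interval $(\xi_k,\xi_{k+1})$. The points $\xi_1,\ldots,\xi_n$ belong to $X$, so that $|F_r|<|T_r|$ at these points. Lemma~\ref{lemLevel} now gives $|T_r(-s)|\geq F_r(-s)$.

  The polynomials $T_r$ are uniformly bounded on $X$. Hence a subsequence converges coefficientwise to a polynomial $T$, which has the first two properties in the claim. The third one follows upon dividing $|T_r(r)|\leq|P(r)|+1/r$ by $r^n$.
 \end{proof}

 \begin{proposition}\label{propComp}
  Let $(l,\omega)$ be a Stieltjes string. For all $x<l$, $0<s<t$ and $F\in\PP$ we have
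  \begin{align}\label{eqnComp}
   G(-s,x,x)\biggl(\frac{F(-s)^2}{\varphi(-s,x)^2}-\frac{F(-t)^2}{\varphi(-t,x)^2}\biggr) \leq \int\frac{F(\lambda)^2}{\lambda+s}\,d\rho(\lambda).
  \end{align}
 \end{proposition}

 \begin{proof}
  If $M(x)=0$, then $\varphi(\,\cdot\,,x)=1$ and the left-hand side is not positive. Otherwise $x$ lies to the right of the first mass point $x_1$. We abbreviate $\varphi(z)=\varphi(z,x)$, $g(z)=G(z,x,x)$ and $\kappa=\kappa(x)$.
  Since $\varphi(\,\cdot\,,x_1)=1$, Parseval's identity for $G(z,x,\cdot\,)$ and the indicator function of $\{x_1\}$ reads
  \begin{align}\label{eqnOff}
   \frac{g(z)}{\varphi(z)} = G(z,x,x_1) = \int\frac{\varphi(\lambda)}{\lambda-z}\,d\rho(\lambda), \quad z<0.
  \end{align}
  Fix $c>F(-t)/\varphi(-t)$ and let $T$ be the polynomial which Lemma~\ref{lemCheb} provides for $P=c\varphi$ and $X=\supp(\rho)$. The limit $q$ of $T/\varphi$ at infinity satisfies $|q|\leq c$. We claim that
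  \begin{align*}
   g(z)\frac{T(z)}{\varphi(z)} = \kappa q + \int\frac{T(\lambda)\varphi(\lambda)}{\lambda-z}\,d\rho(\lambda), \quad z<0.
  \end{align*}
  Indeed, by~\eqref{eqnOff} the left-hand side differs from the integral by a polynomial, and by~\eqref{eqnGrep} this polynomial tends to $\kappa q$ as $z\rightarrow-\infty$.
  At $z=-s$, the Cauchy--Schwarz inequality and~\eqref{eqnGrep} now yield
  \begin{align*}
   g(-s)^2\frac{T(-s)^2}{\varphi(-s)^2} & \leq g(-s)\biggl(\kappa q^2+\int\frac{T(\lambda)^2}{\lambda+s}\,d\rho(\lambda)\biggr) \\
    & \leq g(-s)\biggl(c^2g(-s)+\int\frac{F(\lambda)^2}{\lambda+s}\,d\rho(\lambda)\biggr),
  \end{align*}
  where the second step uses $T^2\leq F^2+c^2\varphi^2$ on $X$. It remains to divide by $g(-s)$, to insert $|T(-s)|\geq F(-s)$ and to let $c$ decrease to $F(-t)/\varphi(-t)$.
 \end{proof}

 We will see in Corollary~\ref{corEst} that~\eqref{eqnComp} holds for every string.

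\section{Continuity and compactness}\label{secCont}

 We say that strings $(l_n,\omega_n)$ converge to a string $(l,\omega)$ if $M_n(x)\rightarrow M(x)$ in $[0,\infty]$ for every real $x\not=l$. Here and below, the subscript $n$ marks the quantities which belong to $(l_n,\omega_n)$. Vague convergence of spectral measures refers to continuous test functions with compact support in $[0,\infty)$.
 The following lemma is due to Kotani \cite[Section~2]{ko13}; we include its short proof.

 \begin{lemma}\label{lemDirCont}
  Suppose that $(l_n,\omega_n)$ converges to $(l,\omega)$ and let $x<l$. Then $\varphi_n(\,\cdot\,,x)\rightarrow\varphi(\,\cdot\,,x)$ locally uniformly, $G_n(z,x,x)\rightarrow G(z,x,x)$ for $z<0$, and $\rho_n\rightarrow\rho$ vaguely.
 \end{lemma}

 \begin{proof}
  We consider only large $n$. By monotonicity, $M_n\rightarrow M$ uniformly on $(-\infty,x']$ for each $x'<l$. Therefore $\omega_n=M_n''$ converges vaguely to $\omega$ on $(-\infty,l)$. For $y\leq x$, the measures $(y-r)_+d\omega_n(r)$ even converge weakly, because their total masses $M_n(y)$ converge to $M(y)$.
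  Furthermore, $\omega_n((-\infty,x])\leq M_n(x')/(x'-x)$ is bounded, where $x<x'<l$.
  For fixed $z$, we see from~\eqref{eqnP}, \eqref{eqnInt} and~\eqref{eqnPhiP} that the functions $\varphi_n(z,\cdot\,)$ are uniformly Lipschitz continuous on $(-\infty,x]$ with
  \begin{align*}
   |\varphi_n(z,y)-1|\leq \E^{|z|M_n(y)}-1.
  \end{align*}
  They are thus relatively compact with respect to uniform convergence on $(-\infty,x]$, and every limit point solves~\eqref{eqnInt}. Together with Montel's theorem, this proves the first claim.

  For $z<0$, extend $\varphi_n(z,y)^{-2}$ by zero to $y\geq l_n$. This function is bounded by $(1+|z|M_n(y))^{-2}$, so it tends to zero for $y>l$. As $M$ is not constant, convexity gives $\delta>0$ and $y_1\in\R$ with $M_n(y)\geq\delta(y-y_1)$ for all $y\geq y_1$ and all large $n$. The second claim now follows from~\eqref{eqnG} by dominated convergence.

  Finally, the functions $(\lambda+1)/(\lambda-z)$, $z<0$, span a dense subspace of $C([0,\infty])$. Hence~\eqref{eqnGrep} and the second claim show that the measures $(\lambda+1)^{-1}\varphi_n(\lambda,x)^2d\rho_n(\lambda)$, with the mass $\kappa_n(x)$ added at infinity, converge weakly on $[0,\infty]$ to the corresponding measure for $(l,\omega)$. Given $R>0$, choose $x$ with $M(x)<1/R$. Then $\varphi(\,\cdot\,,x)$ has no zeros in $[0,R]$, and the last claim follows from the first.
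 \end{proof}

 Compactness is governed by the quantities
 \begin{align*}
  \Phi(s,\eps) = \inf\biggl\{ \int\frac{F(\lambda)^2}{\lambda+s}\,d\rho(\lambda) \,\bigg|\, F\in\PP,~\tau(F)\leq\eps \biggr\}, \quad s\geq0,~\eps>0,
 \end{align*}
 which depend only on the spectral measure.

 \begin{proposition}\label{propCompact}
  Let $(l_n,\omega_n)$ be strings for which the conclusion of Proposition~\ref{propComp} holds, and suppose that
  \begin{align}\label{eqnTight}
   \sup_{n\in\N}\Phi_n(1,\eps)<\infty \quad\text{for every }\eps>0.
  \end{align}
  Then, after suitable translations, a subsequence converges to a string in $\EN$.
 \end{proposition}

 \begin{proof}
  Translate the strings so that $\sup\{x \,|\, M_n(x)\leq1\}=0$. Then $l_n\geq0$ and $\varphi_n(-1,y)\leq\E$ for $y<0$.
  Let $0<\eps<1$ and suppose that $M_n(x)\geq10\eps$ at some point $x<0$. For $t=1/\eps$ and every $F\in\PP$ with $\tau(F)\leq\eps$, we get from~\eqref{eqnP} that
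  \begin{align*}
   F(-1)\geq1, \qquad F(-t)\leq\E, \qquad \varphi_n(-t,x)\geq11.
  \end{align*}
  With $s=1$, the left-hand side of~\eqref{eqnComp} is therefore
  \begin{align*}
   \biggl(F(-1)^2-F(-t)^2\frac{\varphi_n(-1,x)^2}{\varphi_n(-t,x)^2}\biggr)\int_x^{l_n}\frac{dy}{\varphi_n(-1,y)^2} \geq \biggl(1-\frac{\E^4}{121}\biggr)\frac{|x|}{\E^2} \geq \frac{|x|}{15}.
  \end{align*}
  This gives $|x|\leq15\,\Phi_n(1,\eps)$. In other words,
  \begin{align}\label{eqnNoLoss}
   M_n(x)<10\eps \quad\text{for all } n\in\N \text{ and } x<-15\sup_{k\in\N}\Phi_k(1,\eps).
  \end{align}

  By Helly's theorem, a subsequence of $M_n$ converges pointwise to a nondecreasing function $M\colon\R\rightarrow[0,\infty]$. We have $M\leq1$ on $(-\infty,0)$ and $M\geq1$ on $(0,\infty)$. Put $l=\sup\{x \,|\, M(x)<\infty\}$. On $(-\infty,l)$ the function $M$ is convex, and by~\eqref{eqnNoLoss} it tends to zero at $-\infty$. Hence so does its derivative, and~\eqref{eqnM} holds with $\omega=M''$. Since $M$ does not vanish identically, $(l,\omega)\not=(\infty,0)$.
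 \end{proof}

\section{The inverse spectral problem}\label{secISP}

 We can now describe all spectral measures.

 \begin{theorem}\label{thmISP}
  For a measure $\rho$ on $[0,\infty)$, the following are equivalent:
  \begin{enumerate}
   \item $\rho$ is the spectral measure of a string in $\EN$.
   \item There is an $F\in\PP$ with $\int F(\lambda)^2d\rho(\lambda)<\infty$.
   \item $\rho$ belongs to $\SP$, that is, it satisfies~\eqref{eqnS}.
  \end{enumerate}
  In this case the string is unique up to a translation.
 \end{theorem}

 \begin{proof}
  Uniqueness is Theorem~\ref{thmKnown}~(ii), and (i) implies (ii) by Lemma~\ref{lemG}.

  {\em (ii) implies (i).} Let $F_k$ be obtained from $F$ by removing its first $k$ factors (or all of them, if there are fewer). Then $\tau(F_k)\rightarrow0$, and $F_k\in L^2(\rho)$ since $|F_k(\lambda)|\leq|F(\lambda)|$ for large $\lambda$. Put $g_k(\lambda)=F_k(\lambda)^2/(\lambda+1)$.
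  Let $\rho_n$ be the image of the restriction of $\rho$ to $[0,n]$ under rounding down to a multiple of $\delta_n$, where $\delta_n\in(0,1/n)$ is so small that
  \begin{align*}
   \biggl|\int g_k\,d\rho_n-\int_{[0,n]}g_k\,d\rho\biggr|\leq\frac{1}{n}, \quad k\leq n.
  \end{align*}
  The measures $\rho_n$ have finite support and converge vaguely to $\rho$. For each $k$, the integrals $\int g_k\,d\rho_n$ converge to the finite number $\int g_k\,d\rho$, so~\eqref{eqnTight} holds.
  By Theorem~\ref{thmKnown}~(i), $\rho_n$ is the spectral measure of a Stieltjes string. Propositions~\ref{propComp} and~\ref{propCompact} provide a convergent subsequence of translates of these strings. Its limit has the spectral measure $\rho$ by Lemma~\ref{lemDirCont}.

  {\em (ii) implies (iii).} Let $p_j$ be the product of those factors of $F$ whose zeros $\nu_k$ lie in $[2^{j-1},2^{j+2})$, so that $\sum_j2^{-j}\deg p_j\leq8\tau(F)$.
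  For $\lambda\in I_j$, the factors with $\nu_k<2^{j-1}$ have modulus at least one, and those with $\nu_k\geq2^{j+2}$ are at least $\E^{-2\lambda/\nu_k}$. Consequently
  \begin{align*}
   \int_{I_j}p_j^2\,d\rho \leq \exp\biggl(2^{j+3}\sum_{\nu_k\geq2^{j+2}}\frac{1}{\nu_k}\biggr)\int F^2d\rho.
  \end{align*}
  Given $\eps>0$, the right-hand side is at most $\E^{\eps2^j}$ for large $j$, and then $N_j(\eps)\leq\deg p_j$.

  {\em (iii) implies (ii).} Observe first that the minimum $\Lambda_j(n)$ is attained by a polynomial whose zeros lie in $[2^j,2^{j+1}]$. Indeed, $|1-\lambda/\zeta|$ does not increase for any $\lambda\in I_j$ if $\zeta\in\C\backslash\{0\}$ is replaced by the point of this interval which is closest to $|\zeta|$.

  Choose $j_1<j_2<\cdots$ with $\sum_{j\geq j_k}2^{-j}N_j(1/k)\leq2^{-k}$. Set $\eps_j=1/k$ for $j_k\leq j<j_{k+1}$ and $\eps_j=1$ for $j<j_1$. Let $p_j$ be a minimizer of the above kind for $n=N_j(\eps_j)$. Then $\tau(p_j)\leq2^{-j}N_j(\eps_j)$ is summable, so that $A=\prod_jp_j$ belongs to $\PP$. On $I_j$ we have $|A|\leq|p_j|A(-2^{j+1})$. Since $\eps_j\rightarrow0$ and $\log A(-t)=o(t)$, there is a nonincreasing sequence $\eta_j\rightarrow0$ such that
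  \begin{align}\label{eqnA}
   \int_{I_j}A^2d\rho \leq \E^{\eps_j2^j}A(-2^{j+1})^2 \leq 2^{-j}\E^{\eta_j2^j}, \quad j\in\N_0.
  \end{align}
  To remove the remaining growth, we use the classical device of a product of cosines. The function $\cos\sqrt{z}$ lies in $\PP$ with $\tau=1/2$. Hence
  \begin{align*}
   B(z) = \prod_{i=0}^\infty\Bigl(\cos\sqrt{2^{-i}z}\,\Bigr)^{k_i}, \qquad k_i = \bigl\lceil2^i(\eta_i-\eta_{i+1})\bigr\rceil,
  \end{align*}
  lies in $\PP$ as well, because $\sum_i2^{-i}k_i\leq\eta_0+2$. All factors are bounded by one on $[0,\infty)$. For $\lambda\in I_j$ and $i\geq j$ we have $2^{-i}\lambda<2<\pi^2/4$. As $\cos^2u\leq\E^{-u^2}$ on $[0,\pi/2]$, we obtain
  \begin{align*}
   B(\lambda)^2 \leq \exp\biggl(-\lambda\sum_{i\geq j}2^{-i}k_i\biggr) \leq \E^{-\eta_j2^j}, \quad \lambda\in I_j.
  \end{align*}
  In combination with~\eqref{eqnA}, this shows that $F=AB$ belongs to $L^2(\rho)$.
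 \end{proof}

 Condition (ii) holds as soon as some nonzero entire function of genus zero is square integrable. For if this function is $cz^m\prod_k(1-z/\zeta_k)$, then $\prod_k(1-z/|\zeta_k|)$ is square integrable too.

 The approximation in the proof also makes the correspondence quantitative.

 \begin{corollary}\label{corEst}
  The conclusion of Proposition~\ref{propComp} holds for every string in $\EN$. If $l$ is finite, then
  \begin{align}\label{eqnEst}
   \Phi(0,M(x)) \leq l-x \leq 4\,\Phi\bigl(0,M(x)/2\bigr)
  \end{align}
  for all $x<l$ with $M(x)>0$.
 \end{corollary}

 \begin{proof}
  Fix a string and the data $x$, $s$, $t$, $F$ in~\eqref{eqnComp}. The spectral measure satisfies condition (ii) of Theorem~\ref{thmISP}. Repeat the construction of the measures $\rho_n$ in that proof with the additional function $g_0(\lambda)=F(\lambda)^2/(\lambda+s)$. By uniqueness, a subsequence of translates of the resulting Stieltjes strings converges to the given string. Lemma~\ref{lemDirCont} then allows us to pass to the limit in~\eqref{eqnComp}.

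  Now let $l<\infty$ and recall that $G(-s,x,x)\rightarrow l-x$ as $s\downarrow0$. The first inequality in~\eqref{eqnEst} follows from~\eqref{eqnPhiP} and~\eqref{eqnGrep}. For the second one, take $t=1/M(x)$ and any $F\in\PP$ with $\tau(F)\leq M(x)/2$. Then $F(-t)^2\leq\E$ and $\varphi(-t,x)^2\geq4$. Letting $s\downarrow0$ in~\eqref{eqnComp} gives the claim, since $1-\E/4>1/4$.
 \end{proof}

 Let us next pass to the setting of \cite{eck}. Let $(a,b)$ be a bounded interval and let $\mathcal{M}_a$ be the class of all measures $\mu$ on $(a,b)$ for which $r-a$ is integrable near $a$. Nothing is assumed near $b$. The equation $-v''=z\,v\,\mu$ has a solution with $\phi_a(z,r)\sim r-a$ as $r\rightarrow a$. The Green function of the problem with fixed endpoints is given by~\eqref{eqnG} with $\phi_a$ and $b$ in place of $\varphi$ and $l$. The spectral measure of $\mu$ is defined by the expansion with respect to $\phi_a$.

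 \begin{corollary}\label{corFinite}
  The map which sends $\mu$ to its spectral measure is a bijection from $\mathcal{M}_a$ onto the set of all $\rho\in\SP$ which satisfy~\eqref{eqnZero}.
 \end{corollary}

 \begin{proof}
  The function $x(r)=(b-a)^{-1}-(r-a)^{-1}$ maps $(a,b)$ onto $(-\infty,0)$. If $\omega$ is the image of $(r-a)^2d\mu(r)$ under this map, then
  \begin{align}\label{eqnMfin}
   M(x(c)) = \int_a^c\frac{(c-r)(r-a)}{c-a}\,d\mu(r), \quad c\in(a,b).
  \end{align}
  Thus $\mu\mapsto(0,\omega)$ is a bijection from $\mathcal{M}_a$ onto the strings with $l=0$. The substitution $v(r)=(r-a)u(x(r))$ is unitary from $L^2(\omega)$ onto $L^2(\mu)$ and takes $\varphi$ to $\phi_a$. Since $dx/\varphi^2=dr/\phi_a^2$, it also intertwines the resolvents. Hence the two spectral measures agree, and the claim follows from Theorem~\ref{thmISP} and Lemma~\ref{lemG}.
 \end{proof}

 To recover \cite[Theorem~4.1]{eck}, assume~\eqref{eqnTC} and let $F\in\PP$ have the zero set $\supp(\rho)$. Then $\int F^2d\rho=0$, so $\rho$ is the spectral measure of a unique $\mu\in\mathcal{M}_a$. Moreover, \eqref{eqnEst} forces $M\leq2\tau(F)$ on $(-\infty,0)$. By~\eqref{eqnMfin}, $(b-r)(r-a)$ is integrable with respect to $\mu$, as asserted there.

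 We close this section with the continuity theorem for the whole class $\EN$.

 \begin{corollary}\label{corCont}
  Let $(l_n,\omega_n)$ and $(l,\omega)$ be strings in $\EN$. Suitable translates of $(l_n,\omega_n)$ converge to $(l,\omega)$ if and only if $\rho_n\rightarrow\rho$ vaguely and~\eqref{eqnTight} holds.
 \end{corollary}

 \begin{proof}
  By~\eqref{eqnPhiP} and~\eqref{eqnGrep}, we have $\Phi_n(1,\eps)\leq G_n(-1,x,x)$ whenever $M_n(x)\leq\eps$. In particular, each $\Phi_n(1,\eps)$ is finite. Necessity now follows from Lemma~\ref{lemDirCont}, applied at a point $x$ with $M(x)<\eps$.

  For the converse, note that $h(x)=\int_x^l\varphi(-1,y)^{-2}dy$ is a decreasing bijection from $(-\infty,l)$ onto $(0,\infty)$. We may thus translate all strings so that $h_n(0)=h(0)=1$.
  By Corollary~\ref{corEst} and Proposition~\ref{propCompact}, every subsequence has a further subsequence which converges after translations. The limit has the spectral measure $\rho$, so it is a translate of $(l,\omega)$. Along this subsequence, we therefore have $M_n(x+c_n)\rightarrow M(x)$ for $x\not=l$, with some $c_n\in\R$.
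  Lemma~\ref{lemDirCont} gives $h_n(x+c_n)\rightarrow h(x)$ for $x<l$, and strict monotonicity of $h$ implies $c_n\rightarrow0$. Since $M_n$ is monotone and $M$ is continuous away from $l$, it follows that $M_n(x)\rightarrow M(x)$ for $x\not=l$. As the first subsequence was arbitrary, the whole sequence converges.
 \end{proof}

\section{Some explicit criteria}\label{secEx}

 Condition~\eqref{eqnS} treats the intervals $I_j$ separately, which makes it easy to apply. Throughout this section, minimizers for $\Lambda_j(n)$ are chosen with zeros in $[2^j,2^{j+1}]$. They are then bounded by one on $I_j$.

 \begin{corollary}
  The class $\SP$ is closed under addition. If $\rho\in\SP$ and $w\geq0$ is a locally bounded Borel function with $\log^+w(\lambda)=o(\lambda)$ as $\lambda\rightarrow\infty$, then $w\rho\in\SP$.
 \end{corollary}

 \begin{proof}
  By multiplying minimizers, we find that $N_j(2\eps)$ for a sum of two measures is at most the sum of their numbers $N_j(\eps)$, once $j$ is large. Similarly, $N_j(2\eps)$ for $w\rho$ is eventually at most $N_j(\eps)$ for $\rho$.
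 \end{proof}

 Exponential growth, on the other hand, can only take place on a small set.

 \begin{proposition}\label{propNec}
  Let $m$ be a measure on $[0,\infty)$ with $C=\sup_{r\geq0}m([r,r+1])<\infty$ and suppose that $\rho=w\,m$ belongs to $\SP$. For every $\eps>0$, the set $E$ of all $\lambda\geq1$ with $w(\lambda)>\E^{\eps\lambda}$ satisfies $\int_E\lambda^{-1}dm(\lambda)<\infty$.
 \end{proposition}

 \begin{proof}
  Let $n_j=N_j(\eps/2)$ and let $p_j$ be a minimizer for $\Lambda_j(n_j)$, which has degree exactly $n_j$. Denote its monic multiple by $q_j$. Let $Z_j$ be the set of real points where $|q_j|\leq n_j^{n_j}$, with $Z_j=\emptyset$ if $n_j=0$.
  By P\'olya's inequality (see \cite{aizi}), the real points at which a real monic polynomial of degree $n\geq1$ has modulus at most $H^n$ form a set of length at most $4H$. So $Z_j$ consists of at most $n_j$ intervals of total length at most $4n_j$, and hence $m(Z_j)\leq5Cn_j$.
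  Outside of $Z_j$ we have $|p_j|\geq(2^{-j-1}n_j)^{n_j}$. As $2^{-j}n_j\rightarrow0$, this gives $p_j^2\geq\E^{-\eps2^{j-1}}$ there for large $j$. For these $j$,
  \begin{align*}
   \E^{\eps2^{j-1}}m\bigl((E\cap I_j)\backslash Z_j\bigr) \leq \int_{I_j}p_j^2\,w\,dm \leq \E^{\eps2^{j-1}}.
  \end{align*}
  Thus $m(E\cap I_j)\leq5Cn_j+1$, and the claim follows from~\eqref{eqnS}.
 \end{proof}

 \begin{corollary}
  The following assertions hold:
  \begin{enumerate}
   \item Let $\sigma\subset(0,\infty)$ be a set with a uniformly bounded number of points in intervals of length one, and let $\gamma_\lambda>0$ for $\lambda\in\sigma$. Then $\sum_{\lambda\in\sigma}\gamma_\lambda^{-2}\delta_\lambda$ belongs to $\SP$ if and only if
   \begin{align*}
    \sum_{\lambda\in\sigma,~\gamma_\lambda^2<\E^{-\eps\lambda}}\frac{1}{\lambda}<\infty \quad\text{for every }\eps>0.
   \end{align*}
   \item Let $w\colon[0,\infty)\rightarrow[0,\infty)$ be nondecreasing. Then $w(\lambda)d\lambda$ belongs to $\SP$ if and only if $\log^+w(\lambda)=o(\lambda)$ as $\lambda\rightarrow\infty$.
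  \end{enumerate}
 \end{corollary}

 \begin{proof}
  Necessity in (i) is Proposition~\ref{propNec} for the counting measure of $\sigma$. Conversely, let $p_j\in\PP$ be the polynomial with simple zeros at the points $\lambda\in\sigma\cap I_j$ with $\gamma_\lambda^2<\E^{-\eps\lambda}$. Then $\sum_j2^{-j}\deg p_j$ is finite, and the integral of $p_j^2$ over $I_j$ is $O(2^j\E^{\eps2^{j+1}})$. Hence $N_j(3\eps)\leq\deg p_j$ for large $j$.

  Under the condition in (ii), $N_j(\eps)=0$ for large $j$. If it fails, there are $\eps>0$ and $r_k\rightarrow\infty$ with $w(r_k)>\E^{2\eps r_k}$. Then $w(\lambda)>\E^{\eps\lambda}$ on all intervals $[r_k,2r_k]$, and Proposition~\ref{propNec} for the Lebesgue measure shows that $w(\lambda)d\lambda$ is not in $\SP$.
 \end{proof}

 Our last result shows how growth and concentration of the measure compete.

 \begin{corollary}
  Let $A_j\geq1$ and $0<\theta_j\leq1/2$ for $j\in\N_0$, and let $\rho$ be the measure which spreads the mass $A_j$ uniformly over $[2^j,(1+\theta_j)2^j]$ for each $j$. Then $\rho\in\SP$ if and only if
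  \begin{align*}
   \sum_{j=0}^\infty\frac{(2^{-j}\log A_j-\eps)_+}{\log(1/\theta_j)}<\infty \quad\text{for every }\eps>0.
  \end{align*}
 \end{corollary}

 \begin{proof}
  The polynomial $(1-2^{-j}z)^n$ shows that $\Lambda_j(n)\leq A_j\theta_j^{2n}$. For a lower bound we expand in Legendre polynomials $P_k$, which satisfy $|P_k(u)|\leq(2u)^k$ for $u\geq1$. This gives
  \begin{align*}
   \frac{A_j}{\Lambda_j(n)} = \sum_{k=0}^n(2k+1)P_k\biggl(1+\frac{2}{\theta_j}\biggr)^2 \leq (n+1)^2\biggl(\frac{5}{\theta_j}\biggr)^{2n} \leq \theta_j^{-10n}.
  \end{align*}
  If $b_j$ is the $j$-th term of the series in the claim, we conclude that $b_j/10\leq2^{-j}N_j(\eps)\leq b_j/2+2^{-j}$.
 \end{proof}

 In particular, any sequence of masses $A_j$ is admissible once the $\theta_j$ are small enough. For $A_j=\exp(2^j)$ and $\theta_j=\exp(-(j+1)^\alpha)$ with $\alpha>0$, the measure $\rho$ is a spectral measure exactly when $\alpha>1$. These measures are absolutely continuous and grow exponentially, so neither \cite{eck} nor \cite{ko13} applies to them.

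\end{document}
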